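\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bet}{\mathrm{b}_1}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Signature bounds for positive braids from a Lyapunov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive braids, signature, Goeritz form, Lyapunov inequality, topological slice genus}
\subjclass[2020]{57K10}

\begin{abstract}
We show that the absolute value of the signature of a positive braid link is at least $1-\frac2\pi\approx0.363$ times its first Betti number, up to an additive error that is smaller than the number of strands and disappears if the braid contains a full twist. On five and six strands the factor improves to $1-\frac1{\sqrt3}\approx0.423$. With no error term and no hypothesis, we obtain the factor $\frac{\pi}{\pi+8}\approx0.282$. The best factor known before was $\frac14$. Explicit families show that the factor cannot exceed $\frac6{13}$ on five strands or $\frac49$ on six strands.
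\end{abstract}
\maketitle

\section{Introduction}
We compare two invariants of the closure $\widehat\beta$ of a positive braid $\beta$: the \emph{signature} $\sigma(\widehat\beta)$, normalized so that the positive trefoil has signature $-2$, and the \emph{first Betti number} $\bet(\widehat\beta)$, which is the smallest first Betti number of a Seifert surface. One always has $-\sigma\leq\bet$. Feller conjectured in~\cite{Fel15} that
\begin{equation}\label{eq:conj}
-\sigma(\widehat\beta)>\frac{\bet(\widehat\beta)}2
\end{equation}
unless $\widehat\beta$ is an unlink, and he proved this for four strands~\cite{Fel18}. Stanggassinger recently reported counterexamples on five and six strands~\cite{Sta26}. The question is therefore which factor should replace $\frac12$.

For $b\geq2$, put
\[\kappa_b=\frac1m\cot\frac{\pi}{2m},\qquad\text{where } m=\left\lceil\frac b2\right\rceil.\]
Thus $\kappa_2=0$, $\kappa_3=\kappa_4=\frac12$ and $\kappa_5=\kappa_6=\frac1{\sqrt3}$. The sequence $\kappa_b$ is non-decreasing, and $\kappa_b<\frac2\pi$ for all $b$.

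\begin{thm}\label{thm:main}
Every positive $b$--braid $\beta$ satisfies
\[-\sigma(\widehat\beta)\geq(1-\kappa_b)\,\bet(\widehat\beta)-\kappa_b(b-1)\geq\Bigl(1-\frac2\pi\Bigr)\bet(\widehat\beta)-\frac2\pi(b-1).\]
If $\beta$ is the product of the full twist and a positive braid, then
\[-\sigma(\widehat\beta)\geq(1-\kappa_b)\,\bet(\widehat\beta).\]
\end{thm}

The error term matters for braids with few crossings per strand. A separate argument for those leads to a bound in which the number of strands does not appear.

\begin{thm}\label{thm:uniform}
If the closure of a positive braid $\beta$ is not an unlink, then
\[-\sigma(\widehat\beta)>\frac{\pi\,\bet(\widehat\beta)+4}{\pi+8}>0.28\,\bet(\widehat\beta).\]
\end{thm}

To measure how far Theorem~\ref{thm:main} is from being optimal, let $s_b$ be the limit inferior of $-\sigma/\bet$ over closures of positive $b$--braids as $\bet\to\infty$. By Markov stabilization, $s_b$ is non-increasing in $b$.

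\begin{thm}\label{thm:slopes}
We have
\[1-\tfrac1{\sqrt3}\leq s_5\leq\tfrac6{13},\qquad 1-\tfrac1{\sqrt3}\leq s_6\leq\tfrac49,\qquad 1-\tfrac2\pi<s_b\leq\tfrac49\quad\text{for } b\geq7.\]
In particular, $0.422<s_6<0.445$.
\end{thm}

Here is how these results relate to earlier work. Rudolph showed that non-trivial positive braid links have negative signature~\cite{Rud82}. Stoimenow proved~\eqref{eq:conj} for three strands~\cite{Sto08}. The first linear bound for all positive braids, with factor $\frac1{100}$, is due to Feller~\cite{Fel15}. Baader, Dehornoy and Liechti obtained $\frac1{24}$ for all positive links~\cite{BDL18}, and Feller deduced $\frac18$ for positive braids from his four-strand theorem~\cite{Fel18}. The best bound so far was $-\sigma\geq\frac14\bet+\frac12$, proved by Greene and Liechti~\cite{GL24}. We know of no larger factor in the literature for any fixed $b\geq5$, even with an additive error. For $b=3,4$, Theorem~\ref{thm:main} recovers the optimal factor $\frac12$ of~\cite{Fel18}, though not the optimal additive constant. In the other direction, the computer calculations of~\cite{Sta26} give $s_5<0.474$ and $s_6<0.456$. Theorem~\ref{thm:slopes} lowers both bounds, and its proof needs no computer.

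By Kauffman and Taylor~\cite{KT76}, the topological slice genus of a knot satisfies $2g_4^{top}\geq|\sigma|$. Writing $g=\bet/2$ for the three-genus, we get the following.

\begin{corollary}
Let $K$ be a non-trivial knot that is the closure of a positive braid. Then $g_4^{top}(K)>\frac{\pi}{\pi+8}\,g(K)$. If the braid contains a full twist, then $g_4^{top}(K)>\bigl(1-\frac2\pi\bigr)g(K)$.
\end{corollary}

The second case covers all non-trivial Lorenz knots~\cite{BW83}.

\begin{remark}
We do not determine $s_b$ for any $b\geq5$. We also do not know whether the error term in Theorem~\ref{thm:main} can be omitted for all positive braids.
\end{remark}

As in~\cite{BDL18,Fel18,GL24}, we compute signatures from Goeritz forms. The new step is to read the Goeritz form along the braid word as the action of a discrete mechanical system. Generators of even index contribute kinetic energy, and generators of odd index contribute potential energy. The following inequality bounds the index of such an action.

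\begin{prop}\label{prop:lyap}
Let $e_1,\dots,e_l$ be vectors in a finite-dimensional Euclidean space $V$, and let $\{1,\dots,l\}=I\sqcup J$. For $x\in\R^I$, put
\[v_t=\sum_{s\in I,\ s\leq t}x_se_s\qquad\text{and}\qquad D(x)=\sum_{t\in I}x_t^2-\sum_{t\in J}\langle e_t,v_t\rangle^2.\]
Then every subspace of $X=\{x\in\R^I\mid v_l=0\}$ on which $D\leq0$ has dimension at most $\frac14\sum_{t=1}^l|e_t|^2$.
\end{prop}

For $\dim V=1$, this is a discrete form of Lyapunov's classical inequality. Versions of that inequality for systems go back to Krein~\cite{Kre55} and Reid~\cite{Rei70}. We know no reference for the statement above, and we prove it in Section~\ref{sec:lyap}. Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:main} by choosing short vectors $e_t$. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform}, and the examples for Theorem~\ref{thm:slopes} are in Section~\ref{sec:examples}.

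\section{Setup: Positive braid diagrams and their Goeritz forms}\label{sec:setup}
\subsection{Positive braids}
Let $a_1,\dots,a_{b-1}$ be the standard generators of the braid group on $b$ strands. Let $\beta$ be a positive word of length $l$ in which $a_i$ occurs $k_i$ times. We number the letters of $\beta$ by $t=1,\dots,l$. A letter $a_i$ is \emph{even} or \emph{odd} according to the parity of $i$, and $l_0$ and $l_1$ denote the numbers of even and odd letters.

We call $\beta$ \emph{connected} if all $k_i$ are positive. In this case, Bennequin's formula~\cite{Ben83} reads
\begin{equation}\label{eq:betti}
\bet(\widehat\beta)=l-(b-1).
\end{equation}
If $k_i=0$ (respectively $k_i=1$), then $\widehat\beta$ is a split union (respectively a connected sum) of closures of positive braids on $i$ and $b-i$ strands. Both $\bet$ and $\sigma$ are additive in these decompositions. For $b\leq2$, one has $-\sigma=\bet$.

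Let $\beta$ be connected. The $l+2$ regions of the standard diagram of $\widehat\beta$ are arranged in \emph{columns} $0,1,\dots,b$, where column $i$ lies between the strand positions $i$ and $i+1$. Columns $0$ and $b$ consist of one region each. The other $l$ regions are called \emph{inner}. For $1\leq i\leq b-1$, the $k_i$ regions of column $i$ correspond to the \emph{gaps} between cyclically consecutive occurrences of $a_i$ in $\beta$.

Suppose the letter $t$ is $a_i$. Its crossing touches the regions $t^-$ and $t^+$ of column $i$ that come before and after it, a region $t^L$ of column $i-1$, and a region $t^R$ of column $i+1$. Join $t^-$ to $t^+$ by a \emph{vertical} edge and $t^L$ to $t^R$ by a \emph{horizontal} edge. This defines a graph $\Gamma$ on the set of regions. It is the disjoint union of the two checkerboard graphs $\Gamma_0$ and $\Gamma_1$, which consist of the even and the odd columns. Both are connected and planar.

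\subsection{Goeritz forms}
On real functions $f$ on the set of regions, consider the quadratic form
\[Q(f)=\sum_{t=1}^l\Bigl(\bigl(f(t^+)-f(t^-)\bigr)^2-\bigl(f(t^R)-f(t^L)\bigr)^2\Bigr).\]
It splits as $Q=Q_0\oplus Q_1$ according to $\Gamma=\Gamma_0\sqcup\Gamma_1$.

Gordon and Litherland~\cite{GL78} proved that a link with a connected, checkerboard colored diagram has signature $\sign(G)-\mu$. Here $G$ is the Goeritz form on functions on the white regions. It is the sum, over all crossings $c$, of a sign $\eta(c)$ times the squared difference of the values at the two white corners of $c$. The number $\mu$ is the sum of $\eta(c)$ over the crossings of type~II.

In our diagram, a crossing with white corners $t^L,t^R$ has type~II and $\eta=1$, and a crossing with white corners $t^\pm$ has type~I and $\eta=-1$. The two colorings therefore give
\begin{equation}\label{eq:GL}
-\sigma(\widehat\beta)=\sign(Q_0)+l_1=\sign(Q_1)+l_0;
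\end{equation}
compare~\cite[Section~2]{GL24}. Modulo constant functions, either Goeritz form presents the first homology of the double branched cover of $\widehat\beta$. Hence $Q_0$ and $Q_1$ both have nullity $\nu+1$, where $\nu$ is the first Betti number of this cover. Let $p(Q)$ be the number of positive eigenvalues of $Q$. Since $Q$ has rank $l-2\nu$, adding the two formulas in~\eqref{eq:GL} yields
\begin{equation}\label{eq:p}
-\sigma(\widehat\beta)=p(Q)+\nu.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Assuming Proposition~\ref{prop:lyap}, we prove the following slightly stronger statement. If $\beta$ is a connected positive word on $b$ strands whose first $r\geq0$ letters are odd, then
\begin{equation}\label{eq:main}
-\sigma(\widehat\beta)\geq\bet(\widehat\beta)-\kappa_b(l-r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality~\eqref{eq:main} is clear for $b=2$. Let $b\geq3$ and $m=\lceil b/2\rceil$. Write $b-1=2(m-1)+\varepsilon$, so that $\varepsilon=1$ if $b$ is even and $\varepsilon=0$ otherwise.

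We first choose the vectors $e_t$. Let $\delta_j$, for $j\in\Z/m$, be the standard basis of $\R^{\Z/m}$, and let $V$ be the hyperplane of vectors with coordinate sum zero. Put
\[u_j=\delta_{j+1}-\delta_j\qquad\text{and}\qquad\Lambda=\sum_{j\in\Z/m}u_ju_j^T.\]
The matrix $\Lambda$ commutes with the cyclic shift and has eigenvalues $4\sin^2(\pi k/m)$ for $0\leq k<m$. It vanishes on constant vectors and is positive definite on $V$. Taking negative powers of $\Lambda$ on $V$, we define vectors of $V$ by
\[e_t=\begin{cases}\Lambda^{1/4}\delta_j&\text{if the letter $t$ is $a_{2j}$},\\ \Lambda^{-1/4}u_j&\text{if the letter $t$ is $a_{2j+1}$}.\end{cases}\]
We have
\[\sum_{j\in\Z/m}|\Lambda^{1/4}\delta_j|^2=\sum_{j\in\Z/m}|\Lambda^{-1/4}u_j|^2=\tr\Lambda^{1/2}=\sum_{k=1}^{m-1}2\sin\frac{\pi k}m=2\cot\frac\pi{2m}.\]
By cyclic symmetry, the terms of the first two sums do not depend on $j$. Thus
\begin{equation}\label{eq:norm}
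|e_t|^2=2\kappa_b\quad\text{for all } t.
\end{equation}
Let $I$ be the set of even letters and $J$ the set of odd letters. Define $v_t$, $D$ and $X$ as in Proposition~\ref{prop:lyap}.

Next, we identify $D|_X$ with a restriction of $Q_0$. The inner even columns are the columns $2j$ with $1\leq j\leq m-1$. Let $Y$ be the space of functions on the vertices of $\Gamma_0$ that vanish on the non-inner regions and, in each inner even column, on the gap that contains the beginning of the word. Then $\dim Y=l_0-(m-1)$.

For $f\in Y$ and $t\in I$, put $x_t=f(t^+)-f(t^-)$. This identifies $Y$ with the space of those $x\in\R^I$ whose sum over the occurrences of $a_{2j}$ vanishes for each $j$. That space is $X$, because $\Lambda^{1/4}\delta_1,\dots,\Lambda^{1/4}\delta_{m-1}$ are linearly independent.

Define $g_t\in\R^{\Z/m}$ as follows. We set $g_t(0)=0$, and for $1\leq j\leq m-1$ we let $g_t(j)$ be the value of $f$ in column $2j$ just after the letter $t$. Then $v_t=\Lambda^{1/4}g_t$. If the letter $t$ is $a_{2j+1}$, it follows that
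\[\langle e_t,v_t\rangle=\langle u_j,g_t\rangle=g_t(j+1)-g_t(j)=f(t^R)-f(t^L).\]
This includes the case $2j+2=b$, in which $g_t(j+1)=g_t(0)=0=f(t^R)$. Hence $Q_0(f)=D(x)$.

For $t\leq r$ we have $v_t=0$, so the first $r$ letters can be deleted without changing $D$ or $X$. By Proposition~\ref{prop:lyap} and~\eqref{eq:norm}, the form $Q_0|_Y$ has at most $\frac12\kappa_b(l-r)$ non-positive eigenvalues. Therefore
\[p(Q_0)\geq l_0-(m-1)-\tfrac12\kappa_b(l-r).\]
The graph $\Gamma_0$ has $l_0+1+\varepsilon$ vertices, and the constants lie in the radical of $Q_0$. So $Q_0$ has rank at most $l_0+\varepsilon$, and~\eqref{eq:GL} gives
\[-\sigma(\widehat\beta)\geq2p(Q_0)-(l_0+\varepsilon)+l_1\geq l-(b-1)-\kappa_b(l-r).\]
By~\eqref{eq:betti}, this is~\eqref{eq:main}.

Take $r=0$. By additivity under split union and monotonicity of $\kappa_b$, the inequality $-\sigma\geq\bet-\kappa_bl$ extends to all positive $b$--braids. As $l\leq\bet+b-1$, the first assertion of the theorem follows.

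Finally, let $\beta=\Delta^2\alpha$, where $\Delta$ is the half twist and $\alpha$ is positive. The product $\omega=a_1a_3a_5\cdots$ of all odd generators is a positive permutation braid. Hence $\Delta=\gamma\omega=\omega\gamma'$ for some positive braids $\gamma$ and $\gamma'$~\cite{Gar69}. Thus $\beta$ is conjugate to $\omega^2\gamma'\alpha\gamma$. This word is connected and begins with $2\lfloor b/2\rfloor\geq b-1$ odd letters. Now~\eqref{eq:main} with $r=b-1$ is the second assertion.
\end{proof}

\section{Proof of Proposition~\ref{prop:lyap}}\label{sec:lyap}
We diagonalize $D$ one letter at a time, which leads to a discrete Riccati equation. The negative diagonal entries are then counted with a function that plays the role of the Pr\"ufer angle in Sturm--Liouville theory.

\begin{proof}[Proof of Proposition~\ref{prop:lyap}]
Starting from a symmetric operator $M_0$ on $V$, define
\[M_t=\begin{cases}\bigl(M_{t-1}^{-1}+e_te_t^T\bigr)^{-1}&\text{if } t\in I,\\ M_{t-1}-e_te_t^T&\text{if } t\in J.\end{cases}\]
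Translations and inversion are homeomorphisms between dense open subsets of the space of symmetric operators. So for $M_0$ in a dense open set, all of $M_0,\dots,M_l$ are defined and invertible. We only consider such $M_0$.

Let $t\in I$. The number $d_t=1+\langle M_{t-1}e_t,e_t\rangle$ equals $\det M_{t-1}/\det M_t$, so it is not zero. Moreover,
\[M_t=M_{t-1}-d_t^{-1}M_{t-1}e_te_t^TM_{t-1}.\]
Substituting $v_{t-1}=v_t-x_te_t$ and completing the square in $x_t$, we obtain
\begin{equation}\label{eq:square}
\langle M_{t-1}v_{t-1},v_{t-1}\rangle+x_t^2=\langle M_tv_t,v_t\rangle+d_ty_t^2,
\end{equation}
where $y_t=x_t-d_t^{-1}\langle M_{t-1}e_t,v_t\rangle$. This identity holds for arbitrary $(v_t,x_t)\in V\oplus\R$. By Sylvester's law of inertia, $\sign M_{t-1}+1=\sign M_t+\sgn d_t$, that is,
\begin{equation}\label{eq:inertia}
\tfrac12(\sign M_t-\sign M_{t-1})=\begin{cases}1&\text{if } d_t<0,\\0&\text{if } d_t>0.\end{cases}
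\end{equation}
For $t\in J$ we have $v_t=v_{t-1}$, and so
\begin{equation}\label{eq:pot}
\langle M_{t-1}v_{t-1},v_{t-1}\rangle-\langle e_t,v_t\rangle^2=\langle M_tv_t,v_t\rangle.
\end{equation}

On $X$ we have $v_0=v_l=0$. Summing~\eqref{eq:square} and~\eqref{eq:pot} over $t$ therefore gives
\[D(x)=\sum_{t\in I}d_ty_t^2\quad\text{for } x\in X.\]
The linear map $x\mapsto y$ is injective on $X$. Indeed, if $y=0$, then descending induction from $v_l=0$ shows that all $v_t$ and $x_t$ vanish. Consequently, a subspace of $X$ on which $D\leq0$ has dimension at most
\[N=\#\{t\in I\mid d_t<0\}.\]

To bound $N$, consider the function
\[\varphi(\lambda)=\begin{cases}\dfrac\lambda4&\text{if }|\lambda|\leq1,\\[2mm] \dfrac{\sgn\lambda}2-\dfrac1{4\lambda}&\text{if }|\lambda|\geq1.\end{cases}\]
It increases from $-\frac12$ to $\frac12$ with derivative at most $\frac14$, and $\varphi(\lambda)+\varphi(1/\lambda)=\frac12\sgn\lambda$ for $\lambda\neq0$. For symmetric $M$, let $\Phi(M)$ be the sum of $\varphi(\lambda)$ over the eigenvalues $\lambda$ of $M$, counted with multiplicity. If $M$ is invertible, then
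\begin{equation}\label{eq:inverse}
\Phi(M)+\Phi(M^{-1})=\tfrac12\sign M.
\end{equation}
When $ee^T$ is added to $M$, none of the ordered eigenvalues decreases, and their sum increases by $|e|^2$. Hence
\begin{equation}\label{eq:lip}
\Phi(M+ee^T)-\Phi(M)\leq\tfrac14|e|^2.
\end{equation}

For $t\in J$, inequality~\eqref{eq:lip} says that $\Phi(M_{t-1})-\Phi(M_t)\leq\frac14|e_t|^2$. For $t\in I$, it says that $\Phi(M_t^{-1})-\Phi(M_{t-1}^{-1})\leq\frac14|e_t|^2$, which by~\eqref{eq:inverse} becomes
\[\tfrac12(\sign M_t-\sign M_{t-1})+\Phi(M_{t-1})-\Phi(M_t)\leq\tfrac14|e_t|^2.\]
We add these $l$ inequalities and use~\eqref{eq:inertia} to get
\[N\leq\frac14\sum_{t=1}^l|e_t|^2+\Phi(M_l)-\Phi(M_0).\]
Now $\Phi(M_l)\leq\frac12\dim V$, while $\Phi(M_0)$ is arbitrarily close to $\frac12\dim V$ if all eigenvalues of $M_0$ are large and positive. The proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}
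By~\eqref{eq:main} we have $\bet\leq-\sigma+\frac2\pi l$. So it suffices to bound the length $l$, rather than the Betti number, in terms of the signature. We do this for suitably prepared words. Two ideas are borrowed: minimizing the sum of the indices of the letters comes from Greene and Liechti~\cite{GL24}, and applying the four color theorem to the checkerboard graphs comes from Baader, Dehornoy and Liechti~\cite{BDL18}.

\begin{lemma}\label{lem:double}
Let $\beta$ be a connected positive word with $\nu>0$. Then some letter of $\beta$ can be doubled so that $\sigma$ is unchanged and $\nu$ decreases by one.
\end{lemma}
\begin{proof}
Let $f$ be a non-constant function in the radical of $Q_0$. There is an odd letter $t$ with $f(t^R)\neq f(t^L)$. Otherwise, $Q_0(f)=0$ would force $f$ to be constant along all edges of the connected graph $\Gamma_0$.

Doubling $t$ increases $l_1$ by one and replaces $Q_0$ by $Q_0-u^2$, where $u(g)=g(t^R)-g(t^L)$. The decomposition $\ker u\oplus\R f$ is orthogonal for both forms. So the signature and the nullity of $Q_0$ both drop by one, and~\eqref{eq:GL} finishes the proof.
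\end{proof}

For an inner region $F$ of column $i$, let $h(F)$ be the number of letters $a_{i-1}$ and $a_{i+1}$ in its gap. This is the number of horizontal edges at $F$. Counting the ends of horizontal edges gives
\begin{equation}\label{eq:count}
\sum_{F\text{ inner}}\bigl(3-h(F)\bigr)=3l-(2l-k_1-k_{b-1})=l+k_1+k_{b-1}.
\end{equation}

\begin{prop}\label{prop:length}
Let $\beta$ be a positive word on $b\geq3$ strands with $\nu=0$ and $k_i\geq2$ for all $i$. Assume that
\begin{equation}\label{eq:normal}
h(F)\geq2\text{ for every inner region $F$ of column $i$ whose gap contains $a_{i-1}$.}
\end{equation}
Then $-\sigma(\widehat\beta)\geq\frac14(l+2)$.
\end{prop}
\begin{proof}
We identify regions with their indicator functions and also write $Q$ for the associated bilinear form. An inner region has $Q(F,F)=2-h(F)$. For $F\neq F'$, each vertical edge between $F$ and $F'$ contributes $-1$ to $Q(F,F')$, and each horizontal edge contributes $1$. A subspace on which $Q\geq0$ is called \emph{non-negative}. We construct four non-negative subspaces whose dimensions add up to at least $l+2$.

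Fix a region $F_0$ of column $1$ with $h(F_0)\geq1$. An inner region $F\neq F_0$ is \emph{small} if $h(F)\leq1$ and \emph{null} if $h(F)=2$. By~\eqref{eq:normal}, no region of the form $t^R$ is small. Hence no horizontal edge joins two small regions, and no column consists of small regions only.

A \emph{run} is a maximal sequence of consecutive small regions in a column. Each run spans a path in $\Gamma$, and there are no edges between different runs. The first and last regions of a run are its \emph{ends}, and the others are \emph{interior}.

\smallskip
\emph{Step 1: Thinning out the runs.} From each run $R$ we discard some regions with $h=1$, so that the remaining ones span a non-negative subspace. Say that discarding an end costs $2$ and discarding an interior region costs $3$. We claim that a total cost of at most $2(|R|-2)_+$ suffices, where $x_+=\max(x,0)$.

By diagonal dominance, the remaining regions span a non-negative subspace whenever each of them with $h=1$ has at most one remaining neighbor in $R$. There are three cases.
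\begin{itemize}
\item If $|R|\leq2$, or if $|R|=3$ and the middle region has $h=0$, we discard nothing.
\item Let $|R|=3$ and let the middle region have $h=1$. If an end has $h=1$, we discard one such end. Otherwise we discard nothing, since the form on $R$ is then
\[2x^2+y^2+2z^2-2xy-2yz=(y-x-z)^2+(x-z)^2.\]
\item If $|R|\geq4$, we discard a maximal set of pairwise non-adjacent interior regions with $h=1$. This costs at most $3\lceil(|R|-2)/2\rceil\leq2(|R|-2)$.
\end{itemize}
The small regions that were not discarded are called \emph{kept}. Together they span a non-negative subspace.

\smallskip
\emph{Step 2: Blocks of null regions.} A \emph{hinge} is a small region both of whose vertical edges lead to null regions. Consider the subgraph of $\Gamma$ formed by the null regions, the hinges, and the vertical edges at hinges. Its components are called \emph{blocks}. We claim that the span of a block $B$ contains a non-negative subspace $U_B$ whose dimension is the number of null regions in $B$.

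If no two null regions of $B$ are adjacent in $\Gamma$, we take their span. Otherwise $B$ is an entire column. Its regions are, in cyclic order, $N_0,H_1,N_1,\dots,H_n,N_n$ with $n\geq1$, where the $N_j$ are null and the $H_j$ are hinges. Put $\xi=N_0-N_n$ and $\psi=\sum_j(-1)^jH_j$. Then
\[Q(\xi,\xi)=2,\qquad Q(\psi,\psi)\geq n,\qquad Q(\xi,\psi)=1+(-1)^n.\]
So $\xi$ and $\psi$ span a non-negative plane. The vectors $N_1,\dots,N_{n-1}$ are isotropic, pairwise orthogonal, and orthogonal to this plane. Together with $\xi$ and $\psi$, they span the required $U_B$.

\smallskip
\emph{Step 3: Four subspaces.} Contracting each block in $\Gamma$ gives a planar graph. By the four color theorem~\cite{AH77}, the blocks can be colored with $1,2,3,4$ so that distinct blocks joined by an edge have different colors. Let $U_c$ be the sum of the spaces $U_B$ over the blocks of color $c$ and of the span of those kept regions that have no null neighbor of color $c$.

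Such a kept region does not belong to a block of color $c$. It is not adjacent to such a block either, because hinges have no small neighbors. So the sum is direct and orthogonal, and $U_c$ is non-negative. Let $\chi(F)$ be the number of colors among the null neighbors of $F$. Then
\[\sum_{c=1}^4\dim U_c=\#\{\text{null regions}\}+\sum_{F\text{ kept}}\bigl(4-\chi(F)\bigr).\]

An interior region of a run has $\chi\leq h$, and an end has $\chi\leq h+1$. The latter also holds for a run of length one: if both vertical neighbors are null, they lie in the same block. So a run $R=\{F\}$ contributes at least $3-h(F)$ to the last sum. A longer run contributes at least $\sum_{F\in R}(3-h(F))+|R|-2$ minus the cost from Step~1. Altogether,
\begin{equation}\label{eq:dims}
\sum_{c=1}^4\dim U_c\geq\sum_{F\neq F_0\text{ inner}}\bigl(3-h(F)\bigr)_+-\sum_{R}(|R|-2)_+.
\end{equation}

\smallskip
\emph{Step 4: Counting.} Let $R$ be a run in a column $i\geq2$. Its regions are bounded by $|R|+1$ distinct letters $t$. By~\eqref{eq:normal}, no $a_{i-1}$ occurs between these letters, so they all have the same inner region $t^L$. Different runs are bounded by disjoint sets of letters. Hence the runs associated in this way with a given region $F$ satisfy $\sum(|R|+1)\leq h(F)$, and therefore $\sum(|R|-2)_+\leq(h(F)-3)_+$.

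The runs in column $1$ satisfy $\sum(|R|-2)_+\leq k_1-2$. Also $(3-h(F_0))_+\leq2$. Thus~\eqref{eq:dims} and~\eqref{eq:count} give
\[\sum_{c=1}^4\dim U_c\geq\sum_{F\text{ inner}}\bigl(3-h(F)\bigr)-2-(k_1-2)=l+k_{b-1}\geq l+2.\]

Since $\nu=0$, the radical of $Q$ consists of the functions that are constant on $\Gamma_0$ and on $\Gamma_1$. Functions in $U_c$ vanish on column $0$ and on $F_0$, so $U_c$ meets the radical trivially. Hence $\dim U_c\leq p(Q)$, and $p(Q)=-\sigma(\widehat\beta)$ by~\eqref{eq:p}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The hypothesis means that $\bet(\widehat\beta)>0$. We use induction on $b$. For $b=2$ the claim follows from $-\sigma=\bet\geq1$, so let $b\geq3$. If some generator occurs at most once, the claim follows from additivity and the induction hypothesis, because summands with $\bet=0$ have $\sigma=0$. In particular, we may assume that $\beta$ is connected.

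Doubling letters increases $\bet$, so by Lemma~\ref{lem:double} we may assume that $\nu=0$. Among all positive words obtained from $\beta$ by braid relations and cyclic permutations, choose one for which the sum of the indices of the letters is minimal. As before, we are done unless every generator occurs at least twice in this word.

This word satisfies~\eqref{eq:normal}. Otherwise, a cyclic permutation of it would contain a subword $a_i\,w\,a_{i-1}\,w'a_i$ in which all letters of $w$ and $w'$ commute with $a_i$. Replacing this subword by $w\,a_{i-1}a_ia_{i-1}\,w'$ would lower the index sum.

Now~\eqref{eq:main} and Proposition~\ref{prop:length} give
\[\bet(\widehat\beta)<-\sigma(\widehat\beta)+\frac2\pi\,l\leq-\Bigl(1+\frac8\pi\Bigr)\sigma(\widehat\beta)-\frac4\pi,\]
which is the desired inequality.
\end{proof}

\section[Limits of the signature bounds]{Limits of the signature bounds: positive $5$--braids and $6$--braids of small signature}\label{sec:examples}
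Let $\gamma=a_2a_4a_3^2$. Up to a shift of indices, this is the word whose powers Feller used to show that his four-strand bound is sharp~\cite[Section~5]{Fel18}. We insert a few outer generators into these powers, and consider the $5$--braids and $6$--braids
\[\alpha_n=(a_1\gamma\,a_1\gamma^5)^n\qquad\text{and}\qquad\beta_n=(a_1a_5\gamma^4)^n.\]

\begin{prop}\label{prop:examples}
For every odd $n\geq1$,
\begin{align*}
-\sigma(\widehat{\alpha_n})&=12n,&\bet(\widehat{\alpha_n})&=26n-4,\\
-\sigma(\widehat{\beta_n})&=8n,&\bet(\widehat{\beta_n})&=18n-5.
\end{align*}
\end{prop}

This gives the upper bounds in Theorem~\ref{thm:slopes}, and Theorem~\ref{thm:main} gives the lower bounds. The same limiting ratios occur for knots. Indeed, appending at most five positive letters makes the closure a knot, and each letter changes $\sigma$ by at most one~\cite[Lemma~7.1]{Mur65}.

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
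The Betti numbers come from~\eqref{eq:betti}. The words $\alpha_n$ and $\beta_n$ have $14n$ and $10n$ odd letters, respectively. By~\eqref{eq:GL}, it remains to show that $\sign(Q_0)=-2n$ in both cases.

Put $(c,\tau)=(6,1)$ for $\alpha_n$ and $(c,\tau)=(4,0)$ for $\beta_n$. In both cases $c$ is even and $c-2\tau=4$. For $j\in\Z/cn$, let $f_j$ and $g_j$ be the values of a function in columns $2$ and $4$ just after the $j$th copy of $\gamma$. Set $(A_j,B_j)=(f_j,g_j)$ for even $j$ and $(A_j,B_j)=(g_j,f_j)$ for odd $j$. The copies of $\gamma$ contribute
\[\sum_j\Bigl((f_{j+1}-f_j)^2+(g_{j+1}-g_j)^2-2(f_j-g_j)^2\Bigr)=2E(A,B)\]
to $Q_0$, where $E(A,B)=\sum_j(A_{j+1}-A_j)(B_{j+1}-B_j)$.

Adding constants to $A$ and $B$ does not change $E(A,B)$. We subtract the value in column $0$ from $A$. From $B$ we subtract the value in column $0$ in the case of $\alpha_n$, and the value in column $6$ in the case of $\beta_n$. In these coordinates,
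\[Q_0=2E(A,B)-\sum_{i\in\Z/n}\bigl(A_{ci}^2+B_{ci+\tau}^2\bigr).\]

Let $W$ be the space of functions on $\Z/cn$ that vanish at the multiples of $c$. Write $A=A'+A''$ and $B=B'+B''$, where $A'',B''\in W$ and where $A',B'$ are affine between consecutive multiples of $c$. Then
\[E(A,B)=E(A',B')+E(A'',B''),\]
and $E$ is positive definite on $W$. The terms of $-\sum_iB_{ci+\tau}^2$ that involve $B''$ can therefore be written as $2E(T(B),B'')$ for a linear map $T$ with values in $W$. Using $A''+T(B)$ as a coordinate in place of $A''$ splits off a hyperbolic form on $W\oplus W$, which has signature zero.

What remains is a form in the vectors $x=(A_{ci})_i$ and $y=(B_{ci})_i$ of $\R^{\Z/n}$. Let $S$ be the cyclic shift and $C=2-S-S^{-1}$. The remaining form is
\begin{multline*}
\frac2c\langle x,Cy\rangle-|x|^2-\frac1{c^2}\bigl|(c-\tau)y+\tau Sy\bigr|^2\\
=-\Bigl|x-\frac1cCy\Bigr|^2-\frac1{c^2}\Bigl(\bigl|(c-\tau)y+\tau Sy\bigr|^2-|Cy|^2\Bigr).
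\end{multline*}
Since $n$ is odd, the eigenvalues of $C$ lie in $[0,4)$. For $y\neq0$ we thus have
\[|Cy|<4|y|=(c-2\tau)|y|\leq\bigl|(c-\tau)y+\tau Sy\bigr|.\]
So the remaining form is negative definite of rank $2n$, and $\sign(Q_0)=-2n$.
\end{proof}

\end{document}
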